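# Abelian Orbifolds from Brane Tilings of Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Abelian orbifolds $\mathbb C^{2g+1}/\Gamma$ that are mesonic moduli spaces of brane tilings of genus $g\ge 2$. No bound is placed on the number of fields, gauge groups or superpotential terms. The toric diagram must be a dilated join of points, segments and doubled unit simplices, and we construct a tiling for every such diagram. In particular, all these orbifolds are complete intersections. For $g=2$ they form three explicit infinite families.

## 1 Introduction

Brane tilings on the 2-torus encode the gauge theories of D3-branes at toric Calabi-Yau 3-folds [1]. On the torus one knows which geometries occur: every lattice polygon is the toric diagram of a tiling [2]. The orbifolds $\mathbb C^3/\Gamma$ are the basic examples, and all of them come from hexagonal tilings.

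Cremonesi, Hanany and Seong [3] began the corresponding programme in higher genus, where the mesonic moduli spaces are toric Calabi-Yau $(2g+1)$-folds. They listed 16 restricted genus 2 tilings with at most 8 fields and 4 superpotential terms, and identified their moduli spaces. Two orbifolds appear in that list, $\mathbb C^5$ and $\mathbb C^3\times\mathbb C^2/\mathbb Z_2$. He and van Loon [4] added regular and semi-regular tilings, and Baur and Beil [5] studied related toric algebras on hyperbolic surfaces.

A finite list cannot show that a geometry never occurs, because a larger tiling might produce it. The closest non-existence result known to us is due to Sane [6], who excluded certain symmetric polytopes as dual balls of intersection norms in genus 2.

This work removes the bounds on size and genus for all orbifold geometries. We give a necessary and sufficient condition for $\mathbb C^{2g+1}/\Gamma$ to come from a tiling of genus $g\geq2$. The answer differs sharply from the torus case. For example, no genus 2 tiling has moduli space $\mathbb C^5/\mathbb Z_5\,(1,1,1,1,1)$ or $\mathbb C^3/\mathbb Z_3\,(1,1,1)\times\mathbb C^2$. We do not classify moduli spaces that are not orbifolds.

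Section 2 sets up the problem and states the classification. Section 3 proves that no other orbifold occurs, and section 4 constructs the tilings. Section 5 gives the data for $g=2$. Appendix A relates our description of the toric diagram to the forward algorithm.

## 2 Brane Tilings and Orbifolds

### 2.1 Toric Diagrams

A *brane tiling* is a finite bipartite graph on a closed oriented surface $\Sigma$ of genus $g$, all of whose faces are discs. We impose no consistency condition. The dual quiver $Q$ cuts $\Sigma$ into polygons bounded by directed cycles, which are the superpotential terms. A *perfect matching* is a set of arrows containing exactly one arrow of each term.

Orient each edge of the tiling so that it crosses its arrow from right to left. We count such crossings as $+1$ in intersection numbers. The difference of two perfect matchings is then a 1-cycle. For a fixed reference matching $p_0$, the toric diagram is
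$$\Delta=\operatorname{conv}\{[p-p_0]\}\subset H_1(\Sigma,\mathbb R),$$
with lattice $H_1(\Sigma,\mathbb Z)$.

For a closed walk $c$ in $Q$, let $p(c)$ be the signed number of arrows of $p$ along $c$. The affine function $f_c(x)=p_0(c)+x\cdot c$ takes the value $p(c)$ at the point $[p-p_0]$. A directed cycle is *simple* if it repeats no vertex.

**Lemma 1.** *$\Delta$ is cut out by the inequalities $f_c\ge0$, where $c$ runs over the simple directed cycles of $Q$. If $\dim\Delta=2g$, then differences of perfect matchings generate $H_1(\Sigma,\mathbb Z)$.*

This is standard duality for flows on surfaces [7], and a proof is included in appendix A. Put $n=2g+1$. The mesonic moduli space $\mathcal M^{mes}$ of the Abelian theory is the toric variety of the cone over $\Delta$. It is an orbifold $\mathbb C^n/\Gamma$, with $\Gamma\subset SL(n,\mathbb C)$ finite and diagonal, exactly when $\Delta$ is a $2g$-dimensional simplex.

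We will also use the fact that the homology class of a simple closed curve on $\Sigma$ is zero or primitive.

### 2.2 The Classification

*Admissible data* consist of an integer $w\ge1$ and a partition of $\{1,\dots,n\}$ into at least two blocks $B$, with integer weights $a_B$ as follows.

| Block | Size | Weight |
|---|---|---|
| singlet | $1$ | $a_B=1$ |
| pair | $2$ | any $a_B\ge2$ |
| large block | at least $3$ | $a_B=2$ |

The data define the group
$$\Gamma=\Big\{\operatorname{diag}(\xi_1,\dots,\xi_n):\ \prod_{i=1}^n\xi_i=1,\ \ \prod_{i\in B}\xi_i^{\,w}=1,\ \ \xi_i^{\,wa_B}=1\ \text{ for all } B \text{ and } i\in B\Big\}.\tag{2.1}$$
Following [3], we call a tiling *restricted* if no zig-zag path runs along an edge twice and no face is two-sided.

**Theorem.** *Let $g\ge2$ and $n=2g+1$, and let $\Gamma\subset SL(n,\mathbb C)$ be finite and diagonal. The following are equivalent.*

1. *$\mathbb C^n/\Gamma$ is the mesonic moduli space of a brane tiling of genus $g$.*
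2. *$\mathbb C^n/\Gamma$ is the mesonic moduli space of a restricted brane tiling of genus $g$.*
3. *$\Gamma$ is the group (2.1) for some admissible data.*

To describe the toric diagram, let $\Lambda\subset\mathbb R^n$ be the lattice generated by
$$e_i-e_j\quad(\text{all } i,j),\qquad \frac{e_i-e_j}{a_B}\quad(i,j\in B).\tag{2.2}$$
It consists of the vectors $x$ with $\sum_i x_i=0$, with $\sum_{i\in B}x_i\in\mathbb Z$, and with $a_Bx_i\in\mathbb Z$ for $i\in B$. Hence $\Gamma=\exp(2\pi i\Lambda/w)$, and the toric diagram is $w\operatorname{conv}(e_1,\dots,e_n)$ with lattice $\Lambda$. This is the $w$-fold dilate of a join of unit simplices, each dilated by its weight $a_B$.

An edge of this simplex has lattice length $wa_B$ within a block and $w$ between blocks. The orbifold therefore determines the data up to relabelling. The order of the group is $|\Gamma|=w^{2g}\prod_Ba_B^{|B|-1}$.

In terms of coordinates $x_i$ on $\mathbb C^n$, the invariants are generated by
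$$u=\prod_i x_i,\qquad z_B=\prod_{i\in B}x_i^w,\qquad y_i=x_i^{wa_B}\quad(i\in B).$$
Indeed, after dividing an invariant monomial by the largest possible power of $u$, all its exponents are multiples of $w$. Within a block they are congruent modulo $wa_B$. The relations are
$$u^w=\prod_Bz_B,\qquad z_B^{a_B}=\prod_{i\in B}y_i.\tag{2.3}$$
There are no others, since (2.3) reduces every monomial to one with $u$-degree below $w$ and $z_B$-degrees below $a_B$, and these are distinct monomials in the $x_i$. The moduli space is thus a complete intersection, with Hilbert series
$$g_1(t_i;\mathcal M^{mes})=\frac{1-\prod_it_i^w}{1-\prod_it_i}\ \prod_B\frac{1-\prod_{i\in B}t_i^{wa_B}}{\big(1-\prod_{i\in B}t_i^w\big)\prod_{i\in B}\big(1-t_i^{wa_B}\big)}.\tag{2.4}$$
Watanabe classified all Abelian quotients that are complete intersections, and Dais, Henk and Ziegler described their toric diagrams by iterated joins and dilations [8]. The theorem selects a small part of that class.

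### 2.3 Restricted Tilings

The equivalence of statements 1 and 2 holds for all toric diagrams.

**Lemma 2.** *Every toric diagram of a genus $g$ tiling is the toric diagram of a restricted genus $g$ tiling whose nodes have valency at least 3.*

*Proof.* We use two local moves.

*Doubling* replaces an edge by two parallel edges bounding a disc. This preserves $\Delta$. The two zig-zag strands through the edge exchange their continuations.

*Inserting a cube* replaces an edge $bw$ by two edges $bw'$ and $b'w$, attached to a cube graph whose edge $b'w'$ has been removed. The cube is drawn in a small disc. It has equally many black and white nodes, so a perfect matching uses both new edges or neither. Both cases extend over the cube, and $\Delta$ is preserved.

The zig-zag paths of the cube are four hexagons, none of which repeats an edge. The two strands through $bw$ are lengthened by two different hexagons, and the other two hexagons become new zig-zag paths. The faces next to $bw$ grow, and the four new faces are squares.

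First double edges until all valencies are at least 3. If a zig-zag path runs along some edge twice, double that edge. The path splits in two, and the number of such edges drops. When none is left, insert a cube on an edge of each two-sided face. This creates no new self-intersection. ∎

## 3 Constraints on Orbifold Moduli Spaces

In this section $\Delta$ is a simplex with vertices $v_1,\dots,v_n$, where $n=2g+1\ge5$. We reduce the tiling to $n$ curves on $\Sigma$ and then apply the Euler formula twice.

### 3.1 Frames

Choose a perfect matching $p_i$ at each $v_i$. By Lemma 1, the facet opposite $v_i$ comes from a simple directed cycle $c_i$. Thus
$$p_i(c_i)>0,\qquad p_j(c_i)=0\quad(j\ne i).\tag{3.1}$$
The classes $\nu_i=[c_i]$ are the inward facet normals. They are primitive, they span $H_1(\Sigma,\mathbb R)$, and they satisfy a relation $\sum_iq_i\nu_i=0$ with all $q_i>0$. We keep these classes fixed and allow the curves to change.

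Let $K\subset\Sigma$ be any embedded directed graph that is a union of simple directed cycles $c_1,\dots,c_n$ with $[c_i]=\nu_i$. The components of $\Sigma\setminus K$ are its *regions*, which need not be discs. The boundary $\partial R$ of a region is made of *sides*. A side is positive if $R$ lies to the left of the arrow, and negative otherwise.

A *length system* on $K$ consists of non-negative functions $\ell_1,\dots,\ell_n$ on the arrows such that:

- $\ell_i$ is not identically zero, and it vanishes on $c_j$ for $j\neq i$;
- for each region $R$, the signed sum $\ell_i(\partial R)$ is independent of $i$.

The common value of these sums is the *charge* of $R$. We call $K$ a *frame* if it has a length system in which every arrow has some non-zero length. Each arrow of a frame lies on exactly one $c_i$, and we call $i$ its *colour*.

The original cycles carry a length system, with $\ell_i$ the indicator function of $p_i$. The first condition is (3.1). For the second, a region is a union of superpotential terms, and $\ell_i(\partial R)$ is the number of these terms counted with their orientation signs.

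**Lemma 3.** *From any length system one obtains a frame whose arrows are the arrows of non-zero length.*

*Proof.* The kernel of the surjection $H_1(K,\mathbb R)\to H_1(\Sigma,\mathbb R)$ is spanned by the boundaries of regions. The lengths therefore induce a linear map
$$H_1(\Sigma,\mathbb R)\to\mathbb R^n/\mathbb R(1,\dots,1).$$
It sends $\nu_i$ to $\ell_i(c_i)e_i$, so it is onto. By dimension it is an isomorphism. Consequently, a closed walk $z$ in $K$ with $\ell_j(z)=0$ for all $j\ne i$ satisfies
$$[z]=\frac{\ell_i(z)}{\ell_i(c_i)}\,\nu_i.\tag{3.2}$$
In particular, closed walks made of arrows of length zero are null-homologous.

Choose a maximal forest among the arrows of length zero and delete the other arrows of length zero. This merges regions and adds their charges. Then contract each tree to a point, which does not change the surface.

The arrows with $\ell_i>0$ now form a closed directed walk of class $\nu_i$. If this walk repeated a vertex, (3.2) would give an integral class $\lambda\nu_i$ with $0<\lambda<1$. This is impossible because $\nu_i$ is primitive. ∎

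So frames exist. From now on, $K$ is a frame with the fewest arrows and, subject to that, the most vertices. Let $m_v$ be the number of curves through a vertex $v$.

- If $m_v=1$, then $v$ is the only vertex of its curve. Otherwise we could erase $v$ and add the lengths of its two arrows. We call such a curve a *free loop*.
- If $m_v=2$, the two curves cross at $v$. Otherwise we could pull them apart, keeping the arrows and gaining a vertex.

Since $\sum q_ic_i$ is null-homologous, there is a *height* function $h$ on regions with $\sum q_ic_i=\sum_Rh(R)\,\partial R$. The height increases by $q_i$ when an arrow of colour $i$ is crossed from right to left.

Let $D$ be the graph dual to $K$, with its edges directed from right to left. It has no directed cycles, because $h$ increases along its edges. The function $\ell_i$ is a flow on the edges of colour $i$, and its net inflow at a region is the charge.

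A region of negative charge is a *source*, one of positive charge is a *sink*, and the others are *neutral*. A lowest region is a source and a highest region is a sink.

### 3.2 One Source and One Sink

**Lemma 4.** *There are exactly two charged regions, a source $R_-$ and a sink $R_+$. For each $i$, the edges of $D$ of colour $i$ form a single directed path $\pi_i$ from $R_-$ to $R_+$.*

*Proof.* We use a combinatorial Gauss-Bonnet count of the kind familiar from small cancellation theory. In this proof free loops are regarded as circles without vertices or corners.

A corner is *straight* if it lies between an incoming and an outgoing arrow, and *reversing* otherwise. The two sides at a straight corner have equal signs. The two sides at a reversing corner have opposite signs, and they have different colours because each $c_i$ is simple.

Give straight corners the angle $\alpha=\frac16$ and reversing corners the angle $\alpha=\frac13$, in units of $2\pi$. The Euler formula becomes
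$$3-n=\chi(\Sigma)=\sum_v\Big(1-\sum_{\text{corners at }v}\alpha\Big)+\sum_R\kappa(R),\qquad \kappa(R)=\chi(R)-\sum_{\text{corners of }R}\big(\tfrac12-\alpha\big).\tag{3.3}$$

*Vertices.* A crossing of two curves has two corners of each type and contributes $0$. A vertex with $m_v\ge3$ has at least six corners and contributes at most $0$.

*Boundary circles.* Consider a boundary circle of a region that is not a free loop. Suppose it has $r_+$ positive sides, $r_-$ negative sides and $2\tau$ reversing corners. Then $\tau\le\min(r_+,r_-)$, so
$$\sum\big(\tfrac12-\alpha\big)=\frac{r_++r_--\tau}{3}\ \ge\ \frac{\max(r_+,r_-)}{3}.\tag{3.4}$$

*Neutral regions.* We claim that $\kappa\le0$. This is clear unless the region is a disc. On a neutral disc, every colour that occurs does so with both signs. There is then a reversing corner, so at least two colours occur and $r_\pm\ge2$. By (3.4), $\kappa>0$ would require $r_+=r_-=\tau=2$. Each positive side would then meet the negative side of its own colour at a reversing corner, which is impossible.

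*Charged regions.* A charged region has $n$ sides of one sign, one in each colour. Suppose it has $\beta$ boundary circles, of which $\beta_0$ are free loops. Then
$$\kappa\le 2-\beta-\frac{n-\beta_0}{3}\le1-\frac n3.$$
The last step holds because $\beta_0=0$ when $\beta=1$, and $\beta_0\le\beta$ when $\beta\geq2$.

If there are $S$ charged regions, (3.3) now gives $3-n\le S(3-n)/3$. Since $n>3$, we obtain $S\le3$. This is the step that fails on the torus.

It follows that there is only one source or only one sink. Suppose $R_-$ is the only source, the other case being symmetric, and choose any sink $R_+$. Starting at $R_+$, follow edges of colour $i$ backwards. Conservation of the flow $\ell_i$ lets us continue until we reach $R_-$, and we must reach it because $D$ has no directed cycles. This gives a path $\pi_i$ for each $i$.

The indicator functions of the $\pi_i$ form a new length system on $K$. By Lemma 3 and the minimality of $K$, every edge of $D$ lies on one of these paths. Each original flow $\ell_i$ is therefore supported on $\pi_i$. A third charged region would have to lie on every $\pi_i$, and we exclude it as follows. If $R$ is a region other than $R_\pm$ lying on every path, then the parts of the paths from $R_-$ to $R$ also form a length system. By Lemma 3 this gives a frame with fewer arrows, a contradiction. ∎

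### 3.3 The Lattice

Let $k_i$ be the number of arrows of $c_i$. Normalise the height so that $h(R_-)=0$ and $h(R_+)=1$. The path $\pi_i$ then visits one region at each of the heights $0,\frac1{k_i},\frac2{k_i},\dots,1$.

Because the $\nu_i$ span homology, the map
$$\iota(\gamma)=\sum_i\frac{\gamma\cdot c_i}{k_i}\,e_i$$
embeds $H_1(\Sigma,\mathbb Z)$ in $\mathbb R^n$. Call its image $\Lambda$.

**Lemma 5.** *For $i\ne j$, the regions common to $\pi_i$ and $\pi_j$ lie at the heights $0,\frac1{a_{ij}},\frac2{a_{ij}},\dots,1$, for some integer $a_{ij}\geq1$. The lattice $\Lambda$ is generated by the vectors $(e_i-e_j)/a_{ij}$.*

*Proof.* A closed curve in general position gives a closed walk in $D$. Every closed walk arises in this way, because regions are connected. Cut the walk into stretches of a single colour. A stretch of colour $i$ from $R$ to $R'$ contributes $(h(R')-h(R))e_i$ to $\iota$. The total is therefore a sum of terms $h(R)(e_i-e_j)$, where $R$ lies on both $\pi_i$ and $\pi_j$. Conversely, each such term is realised by following $\pi_i$ from $R_-$ to $R$ and returning along $\pi_j$.

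Now take consecutive common regions of $\pi_i$ and $\pi_j$, at heights $h<h'$. The two stretches between them form a simple closed curve. Its class $(h'-h)(e_i-e_j)$ is non-zero and hence primitive in $\Lambda$. All the gaps $h'-h$ are therefore equal. ∎

Under $\iota$, the facets of $\Delta$ become level sets of the coordinates. Thus
$$\iota(\Delta)\ \text{ is a translate of }\ \lambda\operatorname{conv}(e_1,\dots,e_n)\quad\text{for some }\lambda>0.\tag{3.5}$$
It remains to find the integers $a_{ij}$.

### 3.4 The Blocks

Call the regions other than $R_\pm$ *inner*, and let $m_R$ be the number of paths through an inner region $R$. Such a region has one positive and one negative side in each of $m_R$ colours. We need two observations.

**(A)** *The two sides at a corner of an inner region have different colours.*

Otherwise they are the incoming and outgoing arrows of some $c_i$, and so have the same sign. They must then be the same side, which forces $k_i=1$. But in that case $\pi_i$ visits no inner region.

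**(B)** *If $k_i\ge2$, some other path $\pi_j$ visits every region on $\pi_i$.*

By (A), the region at height $1/k_i$ on $\pi_i$ lies on a second path $\pi_j$. Lemma 5 then gives $a_{ij}=k_i$.

The colours with $k_i=1$ will be the singlets. Let there be $l$ of them. Divide the other colours into blocks, using the equivalence relation generated by sharing an inner region. Let $b$ be the number of these blocks. Each inner region belongs to exactly one block.

We now count the vertices of free loops again. The number of arrows of $K$ equals both $\sum_vm_v$ and $n+\sum_{R\text{ inner}}m_R$. Put $\delta=\sum_R(1-\chi(R))$, summed over all regions. The Euler formula then reads
$$\Big[\sum_v(m_v-2)+2\delta\Big]+\sum_{R\text{ inner}}(m_R-2)=n-2.\tag{3.6}$$
We bound the two parts from below and find that the bounds add up to $n-2$.

**The vertices.** Let $C$ be the number of components of $K$. Form the graph whose nodes are these components and the regions, with one edge for each boundary circle. It is connected, because $\Sigma$ is. A region with $\beta$ boundary circles has $1-\chi(R)\ge\beta-1$, and so $\delta\ge C-1$.

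Split the union of the curves of each block into its connected components, which we call *pieces*. Let $b'\ge b$ be the total number of pieces, and $b_v$ the number of pieces through $v$.

Every arrow of a piece borders an inner region. By (A), a piece through $v$ therefore has at least two curves through $v$. A singlet passes through exactly one vertex. Hence $\sum_vm_v\ge l+2\sum_vb_v$.

The incidence graph of vertices and pieces has $C$ components, so $\sum_v(b_v-1)\ge b'-C$. Combining these estimates gives
$$\sum_v(m_v-2)+2\delta\ \ge\ l+2b'-2\ \ge\ l+2b-2.\tag{3.7}$$
If equality holds, then:

- **(E1)** the curves of each block have connected union;
- **(E2)** each block has either no curves or exactly two curves through any vertex.

**The inner regions.** Fix a block $B$. For $i\in B$, let $I_i$ be the set of inner regions on $\pi_i$. Let $J_1,\dots,J_\mu$ be the distinct sets that are maximal among the $I_i$. By (B), each of them equals $I_i$ for at least two colours. Choose two such colours for each maximal set and call them *partners*. The other $|B|-2\mu$ colours are *unpartnered*.

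Let $n_R$ be the number of maximal sets containing $R$. The incidence graph of the maximal sets and the inner regions of $B$ is connected, so $\sum_R(n_R-1)\ge\mu-1$. Summing over the inner regions of $B$, we obtain
$$\sum_{R}(m_R-2)=2\sum_R(n_R-1)+\sum_{i\text{ unpartnered}}(k_i-1)\ \ge\ |B|-2.\tag{3.8}$$
If equality holds, the incidence graph is a tree and every unpartnered colour has $k_i=2$. In a tree, two maximal sets share at most one region. By Lemma 5, a shared region then has height $\frac12$. So equality implies:

- **(E3)** an inner region of height other than $\frac12$ is visited by two partners and by no other colour.

**Equality.** The right sides of (3.7) and (3.8), the latter summed over blocks, add up to
$$l+2b-2+\sum_B(|B|-2)=n-2.$$
By (3.6), all the inequalities are equalities.

Suppose a block $B$ contains a colour $i$ with $k_i\ge3$. Then $i$ has a partner $i'$. The heights on the two sides of an arrow of $c_i$ differ by less than $\frac12$. Every such arrow therefore borders an inner region of height other than $\frac12$.

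By (E3) and (A), $c_{i'}$ passes through every vertex of $c_i$. The same holds with $i$ and $i'$ exchanged. By (E2), no other curve of $B$ meets these two curves, and (E1) gives $B=\{i,i'\}$. This block is a pair of weight $a_{ii'}=k_i$.

In every other block all $k_i$ equal 2. Each path then has a single inner region, which must be the same for the whole block. Thus $a_{ij}=2$ throughout the block. Finally, $a_{ij}=1$ for colours in different blocks.

By Lemma 5, $\Lambda$ is the lattice (2.2). The edge vectors $\lambda(e_i-e_j)$ of the simplex (3.5) must lie in $\Lambda$. If there are at least two blocks, singlets included, this forces $\lambda$ to be an integer $w$. If there is only one block, it has weight 2. Then $2\lambda$ is an integer, and $\Delta$ is the simplex given by $n$ singlets with $w=2\lambda$.

This proves that statement 1 of the theorem implies statement 3.

## 4 Construction of the Tilings

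### 4.1 Quivers and Superpotentials for $w=1$

All blocks share one gauge group, labelled $0$. Each block contributes two closed paths $P_B$ and $N_B$ based at $0$, and further terms $W_B$. Paths are read from left to right.

**Singlet.** Take one loop $X$ at $0$, with $P_B=N_B=X$ and $W_B=0$. The curve of this colour is $X$.

**Pair of weight $a$.** Take vertices $r\in\mathbb Z_a$. For $1\le r\le a$, take arrows $X_r:r-1\to r$ and $Y_r:r\to r-1$. Add a loop $\phi_r$ at each $r\ne0$, and set
$$P_B=X_1Y_1,\qquad N_B=Y_aX_a,\qquad W_B=\sum_{r=1}^{a-1}\phi_r\,(X_{r+1}Y_{r+1}-Y_rX_r).$$
This is the usual $A_{a-1}$ necklace with one adjoint omitted. The two curves are $X_1\cdots X_a$ and $Y_a\cdots Y_1$.

**Large block of size $m$.** Take vertices $r\in\mathbb Z_m$, with arrows $X_r$ and $Y_r$ as above. Add a vertex $*$ and spokes $S_r:r\to *$ and $T_r:*\to r$. For odd $m$, set
$$P_B=X_1\cdots X_m,\qquad N_B=Y_m\cdots Y_1,\qquad W_B=\sum_{r=1}^m\big(T_rY_rS_{r-1}-T_{r-1}X_rS_r\big).$$
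For even $m$, omit $S_0$ and $T_0$, and replace the summands $r=1$ and $r=m$ by
$$T_1Y_1Y_mS_{m-1}-T_{m-1}X_mX_1S_1.$$
In both cases the $m$ curves are $X_rY_r$.

Order the blocks as $B_1,\dots,B_\rho$. The superpotential is
$$W=P_{B_1}\cdots P_{B_\rho}-N_{B_\rho}\cdots N_{B_1}+\sum_BW_B.\tag{4.1}$$

**The surface.** Each arrow occurs in one positive and one negative term. The terms therefore glue to a connected oriented surface. We check that the corners at each quiver vertex link up in a single cycle, so that the vertices of the surface are those of the quiver. Write $X^{\rm i}$ and $X^{\rm o}$ for the incoming and outgoing ends of an arrow.

- At $r\ne0$ in a pair, the cycle is $\phi_r^{\rm i},X_{r+1}^{\rm o},Y_{r+1}^{\rm i},\phi_r^{\rm o},X_r^{\rm i},Y_r^{\rm o}$.
- At $r\ne0$ in a large block, it is $X_r^{\rm i},X_{r+1}^{\rm o},T_r^{\rm i},Y_r^{\rm o},Y_{r+1}^{\rm i},S_r^{\rm o}$.
- At $*$ with $m$ odd, $S_r$ is linked to $T_{r\pm1}$, which gives one cycle. With $m$ even, the cycle is $S_1,T_2,S_3,\dots,S_{m-1},T_1,S_2,\dots,T_{m-1}$.

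At the vertex $0$, a block of even size links the start of $P_B$ to its end, and does the same for $N_B$. Such a block does not affect the number of cycles. A block of odd size links the start of $P_B$ to the start of $N_B$, and the end to the end, just as a single loop does.

What remains is the pattern of $Z_1\cdots Z_\sigma-Z_\sigma\cdots Z_1$, where $\sigma$ is the number of odd blocks. This links $Z_j^{\rm i}$ to $Z_{j\pm1}^{\rm o}$. Since $n$ is odd, $\sigma$ is odd and there is one cycle.

Apart from the vertex $0$ and the first two terms of (4.1), the blocks contribute as follows.

| Block | Vertices | Arrows | Terms |
|---|---|---|---|
| singlet | $0$ | $1$ | $0$ |
| pair | $a-1$ | $3a-1$ | $2a-2$ |
| large, $m$ odd | $m$ | $4m$ | $2m$ |
| large, $m$ even | $m$ | $4m-2$ | $2m-2$ |

Each block contributes $-|B|$ to the Euler characteristic. Hence $\chi=3-n$, and the genus is $g$.

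**The toric diagram.** For each curve $c_i$ we build a perfect matching $p_i$. Take all arrows of $c_i$. In the blocks not containing $i$, take all the $\phi_r$ or all the $S_r$.

If $i$ lies in a large block, that block still needs to be completed. Its terms form a ring of alternating sign around $*$, in which neighbours share a spoke. The curve $c_i$ covers one term of each sign. The remaining terms form two chains of even length, and these are matched by spokes.

By construction $p_i(c_j)=k_i\delta_{ij}$, where $k_i$ is the number of arrows of $c_i$. So the $n$ points $[p_i-p_0]$ are affinely independent, and the classes $[c_i]$ span homology. The inequalities $f_{c_i}\ge0$ cut out exactly the simplex on these points, which is therefore $\Delta$.

The regions of $\bigcup c_i$ are the first two terms of (4.1), one square for each $\phi_r$, and one disc around each $*$. The edges dual to $c_i$ form a path between the first two terms, passing through all the inner regions of its own block. This is the situation of section 3.3, with $a_{ij}=a_B$ within a block and $a_{ij}=1$ otherwise. The proof of Lemma 5 gives the lattice (2.2). Since $\iota([p_i-p_j])=e_i-e_j$, this is the required diagram for $w=1$.

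### 4.2 Dilation

We now replace $\Delta$ by $w\Delta$ without changing the genus.

First replace each term $Z_1Z_2\cdots Z_L$ with $L>3$ by
$$Z_1Z_2M-MM'+M'Z_3\cdots Z_L,$$
where $M$ and $M'$ are new arrows. Perfect matchings extend uniquely, so $\Delta$ is unchanged. Repeat this until only triangles and mass terms remain.

Next cut each triangle into $w^2$ small triangles by lines parallel to its sides. Give each small edge the direction and label of the side parallel to it. Replace each two-sided polygon by a chain of $w$ two-sided polygons. All the new polygons are directed cycles, so the result is a brane tiling on $\Sigma$.

An old perfect matching $p$ gives a new one $p'$, consisting of all small arrows whose label is in $p$. For every old closed walk $c$ we have $p'(c)=w\,p(c)$. The new toric diagram therefore contains $w\Delta$. The old directed cycles survive, and by Lemma 1 their inequalities confine the new diagram to $w\Delta$.

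Thus statement 3 implies statement 1. Together with section 3 and Lemma 2, this proves the theorem. ∎

## 5 The Orbifolds of $g=2$ Brane Tilings

For $n=5$ it is convenient to regard two singlets as a pair of weight 1. The theorem then gives three families, each with arbitrary $w\ge1$.

| Family | Blocks | Order of $\Gamma$ | $\mathcal M^{mes}$ for $w=1$ |
|---|---|---|---|
| I, $1\le a\le b$ | $2+2+1$ | $ab\,w^4$ | $\mathbb C^2/\mathbb Z_a\times\mathbb C^2/\mathbb Z_b\times\mathbb C$ |
| II, $a\ge1$ | $3+2$ | $4a\,w^4$ | $\mathbb C^3/\mathbb Z_2^2\times\mathbb C^2/\mathbb Z_a$ |
| III | $4+1$ | $8w^4$ | $\mathbb C^4/\mathbb Z_2^3\times\mathbb C$ |

The superpotentials below are for $w=1$. Section 4.2 gives those for larger $w$, and (2.4) gives the Hilbert series. Toric diagrams are written in $\mathbb Z^4$.

### 5.1 Family I

The toric diagram is $w\operatorname{conv}(0,\ e_1,\ e_1+ae_2,\ e_3,\ e_3+be_4)$. The tiling has $a+b-1$ gauge groups and $3a+3b-1$ fields, with
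$$\begin{aligned}W={}&X_1Y_1U_1V_1Z-ZV_bU_bY_aX_a\\&+\sum_{r=1}^{a-1}\phi_r(X_{r+1}Y_{r+1}-Y_rX_r)+\sum_{r=1}^{b-1}\psi_r(U_{r+1}V_{r+1}-V_rU_r).\end{aligned}$$
The cases $(a,b)=(1,1)$ and $(1,2)$ give the two orbifolds found in [3].

### 5.2 Family II

The toric diagram is $w\operatorname{conv}(0,\ 2e_1,\ 2e_2,\ e_3,\ e_3+ae_4)$. The tiling has $a+3$ gauge groups and $3a+11$ fields, with
$$\begin{aligned}W={}&X_1X_2X_3U_1V_1-V_aU_aY_3Y_2Y_1\\&+\sum_{r=1}^3(T_rY_rS_{r-1}-T_{r-1}X_rS_r)+\sum_{r=1}^{a-1}\psi_r(U_{r+1}V_{r+1}-V_rU_r).\end{aligned}$$

### 5.3 Family III

The toric diagram is $w\operatorname{conv}(0,\ 2e_1,\ 2e_2,\ 2e_3,\ e_4)$. The tiling has 5 gauge groups and 15 fields, with
$$\begin{aligned}W={}&X_1X_2X_3X_4Z-ZY_4Y_3Y_2Y_1+T_1Y_1Y_4S_3-T_3X_4X_1S_1\\&+\sum_{r=2}^3(T_rY_rS_{r-1}-T_{r-1}X_rS_r).\end{aligned}$$

### 5.4 Counting

Let $d(k)$ be the number of divisors of $k$. The number of inequivalent orbifolds of order $N$ that come from genus 2 tilings is
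$$\sum_{kw^4=N}\Big(\big\lceil d(k)/2\big\rceil+\mathbf 1_{4\mid k}+\mathbf 1_{k=8}\Big).$$
The sequence begins $1,1,1,3,1,2,1,4$, and its sum over $N\le X$ is $O(X\log X)$.

For comparison, all Abelian Calabi-Yau orbifolds of $\mathbb C^5$ of order $N$ correspond to index $N$ sublattices of $\mathbb Z^4$, up to permuting the five coordinates [9]. There are at least $N^3$ such sublattices, so the total for $N\le X$ grows at least like $X^4$. Almost no orbifold of $\mathbb C^5$ comes from a genus 2 tiling.

## 6 Conclusions and Future Directions

We have classified the orbifold moduli spaces of brane tilings in every genus $g\ge2$. The following consequences have no counterpart on the torus.

- Every such orbifold is a complete intersection. If it is singular, its singular locus has codimension 2, so isolated orbifold singularities never occur.
- If $\Gamma$ is cyclic, then $w=1$ and there are no large blocks. The moduli space is a product of copies of $\mathbb C$ and of A-type surface singularities of pairwise coprime orders.
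- Adding a handle cannot in general multiply the moduli space by $\mathbb C^2$. A factor $\mathbb C$ forces $w=1$. The space $\mathbb C^3/\Gamma'\times\mathbb C^{2g-2}$ therefore occurs only when $\mathbb C^3/\Gamma'$ is $\mathbb C\times\mathbb C^2/\mathbb Z_a$ or $\mathbb C^3/(\mathbb Z_2\times\mathbb Z_2)$.

Toric diagrams that are not simplices remain open. Lemma 2 and section 4.2 apply to them, but the arguments of section 3 use the fact that each arrow of a frame has a single colour. Isolated singularities, such as the geometries $NC1$ and $NC3$ of [3], are a natural next case. Another is the class of even-dimensional orbifolds obtained by adding Chern-Simons levels.

## A Toric Diagrams and the Forward Algorithm

*Proof of Lemma 1.* Every perfect matching satisfies the inequalities $f_c\geq0$.

Conversely, suppose $x$ satisfies them. Represent $x$ by a real 1-cycle $z$ on the tiling, and regard $y=p_0+z$ as a function on arrows. It sums to 1 over each term, and its sum over every directed cycle is non-negative.

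Let $\varphi(v)$ be the least $y$-weight of a directed walk ending at $v$, the empty walk included. Then
$$y'(X)=y(X)+\varphi(\text{tail of }X)-\varphi(\text{head of }X)\ge0.$$
The function $y'$ still sums to 1 over each term, and it is homologous to $y$. By the Birkhoff-von Neumann theorem it is a convex combination of perfect matchings. Hence $x\in\Delta$.

For a lattice point $x$ of $k\Delta$, apply the same argument to $y=kp_0+z$ with $z$ integral. Then $y'$ is integral and sums to $k$ over each term. By König's theorem it is a sum of $k$ perfect matchings. If $\dim\Delta=2g$ and $k$ is large, differences of lattice points of $k\Delta$ generate $H_1(\Sigma,\mathbb Z)$. ∎

In the forward algorithm of [3], a monomial $\prod_p p^{\,m_p}$ is neutral under the F- and D-term charges exactly when $m_p=p(c)$ for a rational cycle $c$ of $Q$. The invariants are thus the affine functions on $\Delta$ that take non-negative integer values on all perfect matchings. By Lemma 1, when $\dim\Delta=2g$ they span the coordinate ring of the toric variety used in section 2.1.
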